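\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\ZG}{\mathsf{Z}_G(\mathcal{C})}
\newcommand{\T}{\mathsf{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\KSN}{\mathrm{KSN}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\title{Combing and the $G$-equivariant String-Net Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

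\begin{abstract}
We give a short direct proof that the $G$-equivariant Ptolemy complex is connected and simply connected. It consists of a count of crossings and an induction, and it does not assume the non-equivariant case. We also give short derivations of the cylinder categories and the string-net spaces of a $G$-graded spherical fusion category, in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The string-net models of Levin and Wen \cite{LW} were made into a skein theory for spherical fusion categories by Kirillov \cite{Kir}. DeLazzer Meunier, Schweigert and Traube \cite{DST} extended this theory to surfaces with a bundle for a finite group $G$. They record the bundle by labeling the edges of an ideal triangulation with group elements. Their construction rests on \cite[Theorem~4.9]{DST}: the complex of labeled triangulations, called the $G$-equivariant Ptolemy complex, is connected and simply connected.

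Their proof applies a fibration criterion of Bakalov and Kirillov \cite{BK} to the same statement for unlabeled triangulations, where most of the difficulty lies. That statement is usually deduced from the contractibility of a space of higher dimension. Harer \cite{Har} and Penner \cite{Pen} use cell decompositions of Teichm\"uller space. Hatcher \cite{Hat} uses a flow on the arc complex, from which one passes to a dual cell complex; see \cite[Section~3]{FST} for the resulting presentation.

In this paper we prove the equivariant theorem from the definitions (Theorem~\ref{main}). Fix an arc, and keep flipping the first edge that it crosses. A count of crossings shows that the arc eventually becomes an edge. If two triangulations differ by a flip, at most one square or pentagon moves that flip further along their two flip sequences. These two facts contract every loop of flips. The labels are a functor on the fundamental groupoid which flips do not change, so they can be treated separately. We need neither Teichm\"uller space, nor the arc complex, nor a fibration criterion.

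The flip rule is Mosher's \emph{combing}. He proved that it terminates, and he compared neighboring combing paths by squares and pentagons in his work on automatic structures \cite{Mos88,Mos94,Mos95}. This is the closest earlier work; in \cite{Mos94} the contractibility of the complex is quoted from Harer and Hatcher. Our point is that a very small part of this method already proves simple connectivity, with boundary and self-folded triangles allowed.

We then reprove the string-net results of \cite{DST}: the string-net space is independent of choices, the cylinder category is the $G$-center, gluing is a coend, and string-net spaces are morphism spaces in the $G$-center. One argument for all surfaces replaces the three computations of \cite[Section~6.2]{DST}. Here we combine known tools. The decomposition by holonomy goes back to the state sums of \cite{TV12}. For skein modules it is found in \cite{CGHP}, together with the isomorphisms for changes of gauge and base points, and in \cite[Section~3]{LR}. Cutting along arcs and filling punctures follow \cite{Kir}. The description of cylinder categories by free modules over the central monad \cite{DS} is taken from \cite{KST,MSWY}. As in \cite{DST}, three-dimensional bordisms are not considered.

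Section~\ref{prelim} collects what we need about the $G$-center. Section~\ref{ptolemy} contains the whole proof of the main theorem and can be read without the other sections. Section~\ref{bare} treats bare string-net spaces and cylinder categories, and Section~\ref{full} treats gluing and general surfaces.

\subsection{Miscellaneous Notation}

The neutral element of the finite group $G$ is written $1$. Unless stated otherwise, $\Sigma$ is a compact connected oriented surface with non-empty boundary. The set $\delta$ consists of one point on each boundary circle, $M$ is a finite set of interior points, and $V=\delta\cup M$. When we triangulate a disk, $M$ has to be non-empty.

We fix a map $\zeta:\Sigma\to BG$ that sends $\delta$ to the base point. It induces a functor $\zeta_*:\Pi_1(\Sigma,\delta)\to G$ on the fundamental groupoid with object set $\delta$. Paths are multiplied from left to right.

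\section{Categorical Preliminaries}\label{prelim}

\subsection{Graphical Calculus}

Let $\C=\bigoplus_g\C_g$ be a strict $G$-graded spherical fusion category over an algebraically closed field of characteristic zero, with all $\C_g\neq0$. We write tensor products by juxtaposition. Let $\Irr_g$ be a set of representatives of the simple objects of $\C_g$, and let $d_x$ be the dimension of $x$. The dimensions of simple objects are non-zero, and so is $D=\sum_{i\in\Irr_1}d_i^2$ \cite{EGNO}.

We use the following rules \cite[Theorems~2.3 and~3.4, Corollary~3.5]{Kir}.
\begin{itemize}
\item \emph{Evaluation.} A colored graph in a disk with legs $c_1,\dots,c_n$ has a value in $\Hom_\C(\unit,c_1\cdots c_n)$. String-nets, that is, colored graphs modulo the combinations that evaluate to zero in some disk, are invariant under isotopy and additive in the edge colors.
\item \emph{Completeness.} We have $\id_x=\sum_{i,\beta}d_i\,\beta^\vee\circ\beta$. Here $i$ is simple, $\beta$ runs through a basis of $\Hom_\C(x,i)$, and $\beta^\vee$ runs through the dual basis for the trace pairing.
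\item \emph{Sliding.} A strand can be moved across a circle colored by $\sum_g\sum_{i\in\Irr_g}d_i\,i$, even if the circle surrounds a puncture.
\end{itemize}

For $x\in\C_g$, Frobenius reciprocity gives $x\cdot\sum_{j\in\Irr_h}d_j\,j=d_x\sum_{k\in\Irr_{gh}}d_k\,k$ in the Grothendieck algebra. Taking dimensions shows that $\sum_{i\in\Irr_g}d_i^2=D$ for every $g$. Hence the \emph{cloaking colors} $\omega_g=D^{-1}\sum_{i\in\Irr_g}d_i\,i$ satisfy
\begin{equation}\label{omega}
\omega_g\,\omega_h=\omega_{gh},\qquad \dim\omega_g=1 .
\end{equation}
Note that we normalize by the dimension of $\C_1$, as is needed for $\omega_1$ to be idempotent.

\subsection{The $G$-center}

An object of the $G$-center $\ZG$ is an object $Z\in\C$ with a half-braiding $\gamma_x:Zx\to xZ$ for $x\in\C_1$. Bending one leg turns $\gamma$ into an \emph{action}: a dinatural family
\[
\mu_x:x^*Zx\to Z,\qquad \mu_{\unit}=\id,\qquad \mu_{xy}=\mu_y\circ(y^*\mu_x\,y).
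\]
Every action arises in this way, since invertibility of $\gamma_x$ follows from rigidity. To act on a tensor product, one inserts a cup $\unit\to xx^*$ between the factors and acts on each of them.

For $c\in\C$ put $I^h(c)=\bigoplus_{i\in\Irr_h}i^*c\,i$. This is a coend over $\C_h$, with dinatural maps $\iota_m:m^*c\,m\to I^h(c)$ for $m\in\C_h$. It lies in $\ZG$ by the action $\mu_x\circ(x^*\iota_m\,x)=\iota_{mx}$. We write $I=I^1$. The object $I(c)$ is free:
\begin{equation}\label{free}
\Hom_\C(c,Z)\cong\Hom_{\ZG}(I(c),Z),\qquad f\mapsto\bar f,\qquad \bar f\circ\iota_x=\mu_x\circ(x^*f\,x).
\end{equation}
The inverse map is composition with $\iota_{\unit}$.

Let $Z\in\ZG$. For $m,j\in\C_h$, let $\kappa_{m,j}:m^*Zm\to j^*Zj$ be obtained from $\gamma_{mj^*}$ by bending two legs. Define an endomorphism $q$ of $I^h(Z)$ by
\begin{equation}\label{qdef}
q\circ\iota_m=\sum_{n\in\Irr_1}\frac{d_n}{D}\;\iota_{nm}\circ(m^*\kappa_{\unit,n}\,m).
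\end{equation}
It is a morphism in $\ZG$, because it multiplies $m$ on the left, while the action multiplies $m$ on the right.

\begin{lem}\label{qlem}
For all $m\in\C_h$ we have
\begin{equation}\label{qformula}
q\circ\iota_m=\sum_{j\in\Irr_h}\frac{d_j}{D}\;\iota_j\circ\kappa_{m,j}.
\end{equation}
The morphism $q$ is idempotent. For $h=1$ its image is isomorphic to $Z$ in $\ZG$.
\end{lem}

\begin{proof}
Expand $\iota_{nm}$ by completeness. The $j$-component of \eqref{qdef} becomes $\frac{d_j}{D}\sum_{n,\beta}d_nH_{n,\beta}$, where $\beta$ runs through a basis of $\Hom_\C(nm,j)$. In the diagram $H_{n,\beta}$, the lines $m$ and $j$ meet in a vertex $\beta$ to the right of $Z$ and in the dual vertex to the left. The two vertices are joined by an $n$-line that crosses $Z$. Rotating legs preserves the trace pairing, so the sum over $n$ and $\beta$ is the completeness relation for $mj^*$. By naturality of $\gamma$ this sum equals $\kappa_{m,j}$.

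By multiplicativity and naturality of $\gamma$, the closed $j$-loop in $\kappa_{j,k}\circ\kappa_{m,j}$ can be pulled off $Z$. Thus $\kappa_{j,k}\circ\kappa_{m,j}=d_j\kappa_{m,k}$, and $q^2=q$ follows. Let $h=1$, put $s=q\circ\iota_{\unit}$, and let $\mu:I(Z)\to Z$ correspond to $\id_Z$ under \eqref{free}. Since $\mu_m=\kappa_{m,\unit}$, the same identity gives $s\circ\mu=q$ and $\mu\circ s=\id$. So $\mu$ restricts to an isomorphism $\im(q)\to Z$.
\end{proof}

We put $\phi_h(Z)=\im(q)$. This is the $G$-crossing of \cite{TV13}, in the form used in \cite[Section~2.3]{DST}. Indeed, after rescaling the $i$-th summand of $I^h(Z)$ by $d_i$, formula \eqref{qformula} for $m=i$ is the idempotent given there, and for $m=ix$ it is the half-braiding given there.

Finally, for $a,b\in G$ put
\[
L_{a,b}=\bigoplus_{i\in\Irr_a,\ j\in\Irr_b}i\,j\,i^*j^*,
\]
with dinatural maps $\iota_{m,n}:mnm^*n^*\to L_{a,b}$. Let $\mu_x$ insert a cup $\unit\to xx^*$ between any two of the consecutive factors $i,j,i^*,j^*$ and then apply $\iota_{x^*ix,\,x^*jx}$. This is an action: a morphism on the $x$-line slides through the cups and through $\iota$, and parallel lines $x$ and $y$ form the line $xy$. It is the half-braiding used in \cite[Section~6.2.3]{DST}, following \cite{TV20}.

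\section{$G$-equivariant Ptolemy Groupoid}\label{ptolemy}

An \emph{ideal triangulation} is an isotopy class of decompositions of $\Sigma$ into triangles with vertex set $V$. Two sides of one triangle may be identified. An edge that lies in two different triangles can be \emph{flipped}, that is, replaced by the other diagonal of their quadrilateral.

\begin{defn}
The \emph{Ptolemy complex} $\Pt$ has a vertex for each ideal triangulation and an oriented edge for each flip. Its $2$-cells are:
\begin{itemize}
\item[\textbf{P1}] a bigon for each flip and its reverse;
\item[\textbf{P2}] a square for two flippable edges with no common triangle;
\item[\textbf{P3}] a pentagon for two flippable edges with exactly one common triangle.
\end{itemize}
\end{defn}

In \cite{DST} the last two conditions are phrased by common endpoints, which we read in the dual fat graph, as is standard.

A \emph{$G$-labeling} of a triangulation assigns group elements to its oriented edges, with inverse elements for opposite orientations. The product around each triangle must be $1$, and the product along each edge path $p$ with ends in $\delta$ must be $\zeta_*(p)$. A flip keeps the labels of the remaining edges, and these determine the new label. For $v\in M$, the \emph{gauge transformation} $\lambda_g(v)$ multiplies the labels of edges leaving $v$ by $g$ on the left, and those of edges entering $v$ by $g^{-1}$ on the right.

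\begin{defn}[{\cite[Definition~4.8]{DST}}]
The complex $\Pt^G=\Pt^G(\Sigma,\zeta,M)$ has the $G$-labeled triangulations as vertices, and the flips and gauge transformations as edges. Its $2$-cells are the lifts \textbf{GP1}--\textbf{GP3} of \textbf{P1}--\textbf{P3} and the following relations:
\begin{itemize}
\item[\textbf{GP4}] the flip of an edge commutes with gauge transformations at its endpoints;
\item[\textbf{GP5}] gauge transformations at different vertices commute;
\item[\textbf{GP6}] $\lambda_g(v)\circ\lambda_h(v)=\lambda_{gh}(v)$.
\end{itemize}
\end{defn}

\begin{theo}\label{main}
The complex $\Pt^G(\Sigma,\zeta,M)$ is connected and simply connected.
\end{theo}

\subsection{Combing}

To have preferred representatives of arcs, fix one complete hyperbolic metric on $\Sigma\setminus V$, by gluing ideal triangles without shear along some triangulation. We draw all arcs as geodesics. As usual, simple arcs stay simple, disjoint arcs stay disjoint, and two different arcs cross finitely often. We picture a polygon made of distinct triangles as a convex ideal polygon, although its sides may be identified in $\Sigma$. A simple arc meets such a polygon in disjoint chords.

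Fix an oriented arc $\alpha$ which is an inner edge of some triangulation. Let $\T$ be a triangulation that does not contain $\alpha$. Then $\alpha$ starts in a corner of a triangle $\Delta(\T)$ and leaves this triangle through the opposite side $e(\T)$.

\begin{lem}\label{stop}
The edge $e(\T)$ can be flipped. If $\sigma\T$ denotes the result, then $\sigma^n\T$ contains $\alpha$ for some $n$.
\end{lem}

\begin{proof}
Suppose that $e=e(\T)$ cannot be flipped. Then $\Delta(\T)$ is folded along $e$ around a puncture. Place this puncture at $\infty$ in the upper half-plane, so that $\Delta(\T)$ lifts to the triangles $(k,k+1,\infty)$ and $z\mapsto z+1$ is a deck transformation. Up to reflection, a lift of $\alpha$ starts at $0$ and crosses the line $(1,\infty)$, so it ends at some $t>1$. It then crosses its translate from $1$ to $t+1$. This is impossible, because $\alpha$ is simple.

Let $N(\T)$ be the number of crossings of $\alpha$ with the edges of $\T$ \emph{other than} $e(\T)$. We show that $\alpha\in\sigma\T$ or $N(\sigma\T)<N(\T)$.

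Number the corners of the quadrilateral around $e$ cyclically by $0,1,2,3$, so that $\alpha$ starts at $0$. Then $e=13$, and the new edge is $e'=02$. If the first chord of $\alpha$ ends at $2$, then $\alpha=e'$. Otherwise it ends at a point $u$ of a side $f\in\{12,23\}$, and $e(\sigma\T)=f$. Any chord that crosses $e'$ enters the triangle with corners $0,u,2$. It cannot cross the first chord, so it ends on $f$ strictly between $u$ and $2$. Therefore
\[
N(\sigma\T)-N(\T)=|\alpha\cap e'|-|\alpha\cap f|<0 .\qedhere
\]
\end{proof}

Let $w_\T$ be the \emph{combing path} $\T\to\sigma\T\to\cdots$, stopped at the first triangulation that contains $\alpha$. It is constant if $\alpha\in\T$. It removes only edges that cross $\alpha$.

\begin{lem}\label{push}
For every flip $F:\T\to\T'$, the path $w_\T^{-1}F\,w_{\T'}$ is homotopic in $\Pt$, relative to its ends, to a constant path or a single flip.
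\end{lem}

\begin{proof}
We use induction on the sum of the lengths of $w_\T$ and $w_{\T'}$. By \textbf{P1} the claim is symmetric in $\T$ and $\T'$. It is clear if both contain $\alpha$, and also if $\T'=\sigma\T$. If only $\T'$ contains $\alpha$, then $\alpha$ is the new diagonal and $\T'=\sigma\T$. So assume that neither contains $\alpha$. Put $\Delta=\Delta(\T)$ and $e=e(\T)$, and let $f$ be the edge flipped by $F$.

\emph{Case 1: $f$ is a side of $\Delta$.} If $f=e$, then $\T'=\sigma\T$. Otherwise the new diagonal separates the initial corner of $\alpha$ from the side $e$. It is then the first edge of $\T'$ crossed by $\alpha$, and $\T=\sigma\T'$.

In the remaining cases $\Delta$ is also a triangle of $\T'$, so $e(\T')=e$.

\emph{Case 2: $e$ and $f$ have no common triangle.} A square \textbf{P2} consists of $F$, the first steps of the two combing paths, and a flip $\sigma\T\to\sigma\T'$. Apply the induction hypothesis to this flip.

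\emph{Case 3: $f$ is a side of the second triangle at $e$, but not of $\Delta$.} The three triangles at $e$ and $f$ form a pentagon. Number its corners cyclically by $0,\dots,4$, so that $\alpha$ starts at $0$ and $e=14$. Listing triangulations by their diagonals, the cell \textbf{P3} is the cycle
\[
\underbrace{\{14,24\}}_{\T},\quad
\underbrace{\{02,24\}}_{\sigma\T},\quad
\{02,03\},\quad
\underbrace{\{03,13\}}_{\sigma\T'},\quad
\underbrace{\{14,13\}}_{\T'} .
\]
The first chord of $\alpha$ starts at $0$ and crosses $14$, so it crosses $24$ or $13$. By symmetry assume that it crosses $24$. Then the middle triangulation is $\sigma^2\T$. The cell thus consists of $F$, initial parts of the two combing paths, and a flip $\sigma^2\T\to\sigma\T'$. Apply the induction hypothesis to this flip.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Flips.} Fix a triangulation $\T_0$, and orient its inner edges $\alpha_1,\dots,\alpha_r$. Let $\Pt_k$ be the graph of flips between triangulations that contain $\alpha_1,\dots,\alpha_k$. Then $\Pt_0$ is the $1$-skeleton of $\Pt$, and $\Pt_r$ is the point $\T_0$. Combing along $\alpha_{k+1}$ leads from any vertex of $\Pt_k$ into $\Pt_{k+1}$, so $\Pt$ is connected.

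Given a loop in $\Pt_k$ based at $\T_0$, insert $w_\T w_\T^{-1}$ at each of its vertices $\T$, combing along $\alpha_{k+1}$. Since $w_{\T_0}$ is constant, Lemma~\ref{push} shows that the loop is homotopic in $\Pt$ to a loop in $\Pt_{k+1}$. After $r$ steps it is constant. So $\Pt$ is simply connected.

\emph{Labels.} The edges and triangles of any triangulation present the groupoid $\Pi_1(\Sigma,V)$. Hence its $G$-labelings are the elements of
\[
R=\{\text{functors }\rho:\Pi_1(\Sigma,V)\to G\text{ that extend }\zeta_*\},
\]
and flips do not change $\rho$. So $\Pt^G$ contains a copy of $\Pt$ for each $\rho\in R$. Choose a path from each $v\in M$ to $\delta$. The values on these paths identify $R$ with $G^M$, and $\lambda_g(v)$ multiplies the coordinate $v$ by $g$ on the left. Thus $G^M$ acts freely and transitively on $R$. In particular, $\Pt^G$ is connected.

\emph{Every flip commutes with every $\lambda_g(v)$ up to homotopy.} By \textbf{GP4} and \textbf{GP1} this holds for flips that remove or create an edge at $v$. Let $F:\T\to\T'$ be any flip. Attach to its quadrilateral a shortest chain of triangles that reaches $v$. This gives a polygon with a corner at $v$. Every triangulation of a polygon can be turned into the fan at a given corner by flips that create diagonals at that corner. Hence $\T$ and $\T'$ are joined by a path of flips that commute with $\lambda_g(v)$. In each copy of $\Pt$, the flip $F$ is homotopic to this path, so $F$ commutes with $\lambda_g(v)$ as well.

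\emph{Loops.} It follows that any loop in $\Pt^G$ is homotopic to a path of flips followed by a path of gauge transformations. The first fixes $\rho$ and the second fixes the triangulation, so both are closed. The first contracts in its copy of $\Pt$. By \textbf{GP6}, $\lambda_1(v)$ is null-homotopic and $\lambda_{g^{-1}}(v)$ is inverse to $\lambda_g(v)$. By \textbf{GP5} and \textbf{GP6}, the second loop is then homotopic to a product $\prod_{v\in M}\lambda_{g_v}(v)$. Since the action on $R$ is free, all $g_v$ are $1$, and this loop contracts too. \qed

\section{Bare String-Net Spaces and Cylinder Categories}\label{bare}

\subsection{Holonomy and Cutting}

Let $\B$ be a boundary value away from $\delta$, whose total degree on each circle is the one prescribed by $\zeta$. Let $S(\Sigma\setminus M;\B)$ be the ordinary string-net space of $\C$. By additivity we may restrict to graphs with homogeneous edge colors and non-zero vertex colors.

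Given such a graph and a transverse path with ends in $V$, multiply in order the degrees of the edges that the path crosses, each oriented from right to left. The product around a vertex is $1$, since the vertex color is non-zero. We obtain a functor $\Pi_1(\Sigma,V)\to G$, the \emph{holonomy} of the graph. Paths can be pushed off the interior of a disk, so local relations preserve the holonomy. Hence
\[
S(\Sigma\setminus M;\B)=\bigoplus_\rho S_\rho(\Sigma\setminus M;\B).
\]
For $M=\emptyset$ and $\rho=\zeta_*$ we denote the summand by $S_\zeta(\Sigma;\B)$.

\begin{lem}\label{cut}
Let $A$ be a finite set of oriented simple arcs with ends in $V$ and disjoint interiors. Let $\Sigma_A$ be $\Sigma\setminus V$ cut along $A$. Gluing is an isomorphism
\[
\bigoplus_{(i_a)_{a\in A}}S\bigl(\Sigma_A;\B,(i_a,i_a^*)_{a\in A}\bigr)\longrightarrow S(\Sigma\setminus M;\B),
\]
where the $i_a$ are simple, and $i_a$, $i_a^*$ color one point on each copy of $a$.
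\end{lem}

\begin{proof}
Make a graph transverse to $A$, and let $x$ be the tensor product of the strands that cross $a$. Insert the completeness relation for $x$ and cut the simple strand. This replaces $\id_x$ by its preimage under the composition isomorphism
\[
\bigoplus_i\Hom_\C(i,y)\otimes\Hom_\C(x,i)\cong\Hom_\C(x,y)
\]
for $y=x$. The isomorphism is natural in $x$ and $y$, so the result does not change when a vertex, cup or cap moves across $a$. Cutting is therefore invariant under isotopy. It respects local relations, because their disks can be isotoped off $A$. It is inverse to gluing.
\end{proof}

Suppose that $\Sigma_A$ consists of polygons. Then $A$ and the boundary edges generate $\Pi_1(\Sigma,V)$. So for $\rho\in R$ the summand $S_\rho$ is given by the colors $i_a\in\Irr_{\rho(a)}$, and each polygon contributes the space of morphisms from $\unit$ to its boundary word.

We now recall the construction of \cite[Section~5.1]{DST} for a labeled triangulation $(\T,\rho)$. The space $\SN'_{\T,\rho}$ is generated by the graphs that are transverse to $\T$, meet every inner edge, and have holonomy $\rho$. The relations are the local relations inside triangles and the moves of a vertex across an edge of $\T$. The natural map is an isomorphism
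\begin{equation}\label{prime}
\SN'_{\T,\rho}\cong S_\rho(\Sigma\setminus M;\B).
\end{equation}
Indeed, insert a completeness relation beside each inner edge, move one of its two vertices across, and evaluate in each triangle. This shows that the $\rho$-part of the direct sum in Lemma~\ref{cut} maps onto $\SN'_{\T,\rho}$. The composite map to $S_\rho$ is bijective by that lemma.

Let $\Pi$ add an $\omega_1$-circle around every point of $M$, and put $\SN_{\T,\rho}=\im(\Pi)$. A gauge transformation $\lambda_g(v)$ acts by adding an $\omega_g$-circle around $v$, which respects $\im(\Pi)$ by \eqref{omega}. A flip acts by re-expanding the dual graph in its quadrilateral with $6j$-symbols. This is a local relation, so under \eqref{prime} it is the identity map.

\begin{theo}\label{fill}
Filling in the points of $M$ gives isomorphisms $\Phi:\SN_{\T,\rho}\to S_\zeta(\Sigma;\B)$ that commute with flips and gauge transformations. Hence these moves define a functor on the fundamental groupoid of $\Pt^G$. Its limit, the bare string-net space, is $S_\zeta(\Sigma;\B)$ for every $M$.
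\end{theo}

\begin{proof}
The map $\Phi$ is defined on all of $S_\rho(\Sigma\setminus M;\B)$. Define $J$ in the opposite direction as follows. Push a graph off $M$, add a circle colored by $\sum_g\omega_g$ around each point of $M$, and keep the part of holonomy $\rho$. By sliding, the result does not change when a strand passes across a point of $M$. So $J$ is invariant under isotopy, and it respects local relations because their disks can be isotoped off $M$.

Since $G^M$ acts freely and transitively on $R$, exactly one choice of colors $\omega_{g_v}$ contributes to $J$. A contractible $\omega_g$-circle has value $1$, so $\Phi\circ J=\id$. If the graph already has holonomy $\rho$, then all $g_v=1$, so $J\circ\Phi=\Pi$. Thus $\Phi$ restricts to an isomorphism on $\im(\Pi)$.

Flips are identity maps, and $\Phi$ erases the circle added by a gauge transformation. So the composite along any path of moves is $\Phi^{-1}\circ\Phi$, which depends only on the ends of the path.
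\end{proof}

\subsection{Cylinder Category}

The objects of $\widetilde{\Cyl}_g$ are the boundary values of total degree $g$ on a pointed circle. Its morphisms are the string-nets on a cylinder with holonomy $1$ along the radial arc that joins the base points. Let $\Cyl_g$ be its Karoubi envelope. For $Z\in\ZG_g$, let $p_Z$ be the cylinder in which a $Z$-line crosses an $\omega_1$-circle by the half-braiding.

\begin{prop}\label{cyl}
There is an equivalence $\Cyl_g\simeq\ZG_g$. It sends a point colored by $c$ to $I(c)$, and $(Z,p_Z)$ to $Z$.
\end{prop}

\begin{proof}
Every object of $\widetilde{\Cyl}_g$ is isomorphic to a single point colored by some $c\in\C_g$. Cutting along the radial arc and applying \eqref{free} gives
\[
\Hom_{\widetilde{\Cyl}_g}(c,c')\cong\Hom_\C(c,I(c'))\cong\Hom_{\ZG}(I(c),I(c')).
\]
Here $\iota_x\circ f$, for $f:c\to x^*c'x$, is the vertex $f$ with its $x$-line closed around the cylinder. Stacking it with $\iota_y\circ f'$ gives $\iota_{yx}\circ(x^*f'x)\circ f$. By \eqref{free} this is composition in $\ZG$. So $c\mapsto I(c)$ is a fully faithful functor. It extends to $\Cyl_g$, since idempotents split in $\ZG$.

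By \eqref{qdef}, cutting $p_Z$ gives $q\circ\iota_{\unit}$, so the functor sends $p_Z$ to $q$. By Lemma~\ref{qlem}, $p_Z$ is idempotent and $(Z,p_Z)$ goes to $Z$. In particular the functor is essentially surjective.
\end{proof}

\section{$G$-equivariant String-Nets}\label{full}

Color the boundary circles of $\Sigma$ by objects $\mathbf X=(X_0,\dots,X_n)$ of $\ZG$ of the prescribed degrees. The \emph{string-net space} $\KSN(\Sigma;\mathbf X)$ is the common image in $S_\zeta(\Sigma;\mathbf X)$ of the commuting idempotents that attach the cylinders $p_{X_j}$. Changing a circle from incoming to outgoing replaces its color by the dual. For disconnected surfaces one takes tensor products.

\subsection{Gluing}

\begin{prop}\label{glue}
Let $\Sigma$ be obtained by gluing $\Sigma_1$ and $\Sigma_2$ along some boundary circles, matching the base points and the maps to $BG$. Then
\[
\KSN(\Sigma;\mathbf X_1,\mathbf X_2)\cong\int^{\mathbf Z}\KSN(\Sigma_1;\mathbf X_1,\mathbf Z)\otimes\KSN(\Sigma_2;\mathbf Z^*,\mathbf X_2),
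\]
with one variable in $\ZG_g$ for each glued circle of degree $g$.
\end{prop}

\begin{proof}
Passing to a Karoubi envelope does not change coends. By Proposition~\ref{cyl} we may therefore take the coend of the bare spaces over the categories $\widetilde{\Cyl}_g$, and apply the remaining idempotents afterwards.

Let $M$ consist of the glued base points, and let $\rho\in R$ be induced by $\zeta$. By semisimplicity and Lemma~\ref{cut}, the coend over the morphisms that miss the radial arcs is $S_\rho(\Sigma\setminus M)$. A general morphism crosses the radial arc in a strand of degree $1$. Attaching it to $\Sigma_1$ or to $\Sigma_2$ puts the puncture on one side of this strand or on the other. So the remaining relations say exactly that strands of degree $1$ may pass across $M$.

The map $\Pi=J\circ\Phi$ kills these relations. It is also the identity modulo them, since they allow an $\omega_1$-circle to be pulled off its puncture. Hence the coend is $\im(\Pi)\cong S_\zeta(\Sigma)$.
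\end{proof}

\subsection{Computation of the $G$-String-Net Space}

Let $\Sigma$ have genus $k$, an incoming circle $b_0$ and outgoing circles $b_1,\dots,b_n$. Denote their base points by $\delta_0,\dots,\delta_n$. Choose arcs $t_j$ from $\delta_j$ to $\delta_0$ and loops $u_l,v_l$ at $\delta_0$ that cut $\Sigma$ into one polygon, with $b_0$ at the bottom and the word
\[
\prod_{j=1}^n t_j^{-1}b_j\,t_j\ \prod_{l=1}^k u_l\,v_l\,u_l^{-1}v_l^{-1}
\]
along the top. Any other order of these $n+k$ blocks works equally well, with the tensor factors below ordered accordingly.

\begin{theo}\label{homs}
Put $h_j=\zeta_*(t_j)$ and $L=\bigotimes_{l}L_{\zeta_*(u_l),\,\zeta_*(v_l)}$. Then
\[
\KSN(\Sigma;X_0,\dots,X_n)\cong\Hom_{\ZG}\bigl(X_0,\ \phi_{h_1}(X_1)\otimes\cdots\otimes\phi_{h_n}(X_n)\otimes L\bigr).
\]
\end{theo}

\begin{proof}
Put $W=I^{h_1}(X_1)\otimes\cdots\otimes I^{h_n}(X_n)\otimes L\in\ZG$. Lemma~\ref{cut} and \eqref{free} give
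\[
S_\zeta(\Sigma;\mathbf X)\cong\Hom_\C(X_0,W)\cong\Hom_{\ZG}(I(X_0),W).
\]
It remains to identify the idempotents. When a cylinder is attached, we prolong the cutting arcs along its radial arc.

For $j\geq1$, the cylinder $p_{X_j}$ adds a circle that crosses the line $X_j$ and the beginning of $t_j$. In the polygon this is formula \eqref{qdef}. So $p_{X_j}$ acts as $q$ on the factor $I^{h_j}(X_j)$, with image $\phi_{h_j}(X_j)$.

Now attach a cylinder $\iota_x\circ f$ at $b_0$ to the string-net $\psi:X_0\to W$. The $x$-line crosses every end of a cutting arc at $\delta_0$. In the polygon it therefore runs from $f$ to the two ends of the top word, and it forms a cup in each of the other corners at $\delta_0$. This is the action $\mu_x$ of $W$, so the result is $\mu_x\circ(x^*\psi\,x)\circ f=\bar\psi\circ\iota_x\circ f$. Thus cylinders at $b_0$ act by precomposition in $\ZG$. In particular $p_{X_0}$ acts by precomposition with $q$, whose image is $X_0$ by Lemma~\ref{qlem}.
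\end{proof}

\begin{rem}
The three computations of \cite[Section~6.2]{DST} are special cases, up to moving factors between source and target by duality. A cylinder with holonomy $h$ from $\delta_0$ to $\delta_1$ gives
\[
\Hom_{\ZG}(X_0,\phi_{h^{-1}}(X_1))\cong\Hom_{\ZG}(\phi_h(X_0),X_1).
\]
A pair of pants with $h_1=h_2=1$ gives the tensor product of $\ZG$. The case $k=n=2$ is the genus two surface with three boundary circles.

In \cite{DST} the space of a closed surface is defined by gluing in a disk with a coend. By Theorem~\ref{homs} and the Yoneda lemma it is $\Hom_{\ZG}(\unit,L)$. Proposition~\ref{glue} extends to closed $\Sigma$ by removing a disk from $\Sigma_1$ and interchanging the two coends.
\end{rem}

\end{document}
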